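\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ed}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cone}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Top}{top}

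\begin{document}
\title{The sharp minimality criterion for $H(\mathrm{div})$ geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallou\"et, Natale and Vialard proved that smooth $H(\mathrm{div})$ geodesics on a convex domain minimize the action for short times. They assumed three smallness conditions, one of them with an unspecified constant. We show that a single one-sided condition suffices: the Hessian of the pressure, lifted to the cone over the domain, is at most $2\pi^2/T^2$. The criterion holds on convex domains of any dimension, on smooth simply connected planar domains, and on closed CAT(1) manifolds. The constant is optimal on every smooth domain, and in dimension $d\ge2$ it is optimal even for local minimality among diffeomorphisms. On a closed manifold, the criterion is valid for all regular generalized solutions if and only if the manifold is CAT(1). On arbitrary Lipschitz domains we characterize the smooth minimizers of the relaxed problem and prove short-time minimality.
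\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact domain in $\R^d$ or in a Riemannian manifold, with normalized volume $\rho_0$. We ask for how long a critical point of the following problem is a minimizer.

\begin{problem}[$H(\mathrm{div})$ geodesic problem]\label{prob}
Among smooth curves $t\in[0,T]\mapsto\varphi_t\in\Diff(M)$ joining the identity to a prescribed map, minimize
\[
\int_0^T\!\!\int_M |u|^2+\tfrac14(\Div u)^2\,\ed\rho_0\,\ed t,\qquad u=\dot\varphi\circ\varphi^{-1}.
\]
\end{problem}

For $d=1$ the critical points solve the Camassa--Holm equation. In any dimension, Gallou\"et and Vialard \cite{GV} described them as motions of particles on the cone over $M$ in a potential $\Psi=r^2P(t,x)$, where $P$ is called the pressure. Gallou\"et, Natale and Vialard \cite{GNV} relaxed the problem to probability measures on paths in the cone, called generalized flows. Their theorem 6.4 states that, for convex $M\subset\R^d$, a smooth solution minimizes the relaxed action under three assumptions:
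\begin{enumerate}
\item $|\Hess^{g_\cone}\Psi|\le C_0\pi^2/T^2$, with a constant $C_0>0$ that is not specified;
\item each lifted particle path has small diameter compared with its distance from the apex;
\item $T^2\|P\|_{C^0}$ is small in terms of the oscillation of the Jacobian.
\end{enumerate}

\subsection{Contributions}
Let $k(t)$ be the maximum over $M$ of the largest eigenvalue of
\begin{equation}\label{eq:H}
H=\tfrac12\Hess^{g_\cone}\Psi=
\begin{pmatrix}P\,\mathrm{Id}+\frac12\nabla^2P&\frac12\nabla P\\ \frac12\nabla P^{\mathsf T}&P\end{pmatrix}.
\end{equation}
Our results concern the condition
\begin{equation}\label{eq:crit}
k(t)\le\pi^2/T^2\qquad\text{for all }t\in[0,T].
\end{equation}
\begin{itemize}
\item Condition \eqref{eq:crit} alone implies minimality among generalized flows, with uniqueness if it is strict (theorem \ref{th:main}). Thus (2) and (3) can be dropped, and in (1) only the upper bound is needed, with $C_0=2$. Besides convex domains, the theorem covers smooth simply connected planar domains and closed CAT(1) manifolds.
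\item The constant $\pi^2$ cannot be increased on any smooth $M$. For $d\ge2$ it cannot be increased even if one only asks for local minimality in problem \ref{prob} (theorem \ref{th:constant}).
\item On a closed manifold, \eqref{eq:crit} implies minimality for all regular solutions (definition \ref{def:reg}) if and only if $M$ is CAT(1) (theorem \ref{th:iff}). If a sectional curvature exceeds $1$, the counterexample is a smooth flow. If the only obstruction is a short closed geodesic, our counterexample is in general not deterministic.
\item On any Lipschitz domain, a smooth solution minimizes the relaxed action exactly when its particle paths minimize their own action (theorem \ref{th:paths}). This is always so for short times (theorem \ref{th:short}).
\end{itemize}

\subsection{Minimality for the Euler and Camassa--Holm equations}
Condition \eqref{eq:crit} is the analogue of Brenier's condition for incompressible fluids in a convex domain \cite{Br}. The reduction to single paths is also his, and it was adapted to the cone in \cite{GNV}. Ambrosio and Figalli \cite{AF} proved necessary and sufficient pathwise conditions for the Euler problem. For a recent short-time result on flat tori, see \cite{DHM}.

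For the $H(\mathrm{div})$ metric, the sharp constant was known when the cone is a Euclidean space, as it is for the unit circle; see \cite{GV} and \cite[corollary 6.5]{GNV}. On general closed manifolds, \cite{GV} gives minimality among nearby paths. The one-dimensional relaxation of \cite{DNTV} takes its minimality statement from \cite{GNV}.

\subsection{Nonpositive curvature and oscillating solutions}
The proof in \cite{GNV} uses Jacobi fields, so it has to keep competitors away from the apex. We use instead that the whole cone, apex included, is a CAT(0) space, together with the convexity of the energy in such spaces due to Korevaar and Schoen \cite{KS}.

The counterexamples come from short waves superposed on a given solution. For the Euler equations such waves go back to \cite{CC,LH}. Preston \cite{Pr} used them to detect conjugate points, and stacked oscillating layers appear in blow-up constructions such as \cite{CM}. We claim no novelty for the ansatz. We justify it for the $H(\mathrm{div})$ equations, and tune the waves finely enough to detect the curvature of $M$.

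\subsection{Structure of the paper}
Section \ref{sec:not} fixes the setting, and section \ref{sec:paths} reduces minimality to a question about single paths. The criterion is proved in section \ref{sec:crit}. Section \ref{sec:waves} introduces the waves, which are used in section \ref{sec:sharp} to prove optimality. The estimates that justify them are in the appendix.

\section{Notation and preliminaries}\label{sec:not}

\subsection{The cone and its geometry}
Throughout, $M$ is the closure of a connected open set with Lipschitz boundary in a closed smooth Riemannian $d$-manifold $N$. This includes $M=N$, and also bounded domains of $\R^d$, for which $N$ is a large flat torus. We call $M$ \emph{smooth} if its boundary is smooth or empty. The intrinsic distance of $M$ is $d_M$.

The cone $\cone=(M\times[0,\infty))/(M\times\{0\})$ has apex $o$, metric $g_\cone=r^2g+\ed r^2$, and distance
\[
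d_\cone([x,r],[x',r'])^2=r^2+r'^2-2rr'\cos\min(d_M(x,x'),\pi).
\]
We use the following facts from metric geometry \cite[chapters I.5, II.1, II.3, II.4]{BH}. A shortest path in $\cone$ either consists of at most two radial segments, or has the form $[c(\theta(s)),r(s)]$. In the second case $c$ is a unit speed shortest path in $M$, and $re^{i\theta}$ is a straight segment in the plane. The cone is CAT(0) if and only if $M$ is CAT(1) (Berestovskii's theorem). A closed manifold is CAT(1) if and only if its sectional curvatures are at most $1$ and its injectivity radius is at least $\pi$. Finally, two geodesics $p_s,q_s$, $s\in[0,1]$, of a complete CAT(0) space satisfy \cite[corollary 2.5]{St}
\begin{equation}\label{eq:quad}
d(p_s,q_s)^2\le(1-s)d(p_0,q_0)^2+s\,d(p_1,q_1)^2-s(1-s)\big(d(p_0,p_1)-d(q_0,q_1)\big)^2.
\end{equation}

For $r>0$ we identify $E_x=T_xM\oplus\R$ isometrically with $T_{[x,r]}\cone$ by $(v,\beta)\mapsto v/r+\beta\partial_r$. We put $e=(0,1)$ and write $v$ for $(v,0)$. The Levi-Civita connection of the cone becomes the metric connection
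\[
D_X(v,\beta)=(\nabla_Xv+\beta X,\ X\beta-\ip vX)
\]
on $E$. Along a path $[x_t,r_t]$, the curvature term of the Jacobi equation is the symmetric operator $R$ given by
\begin{equation}\label{eq:R}
\ip{RW}W=(\sec(w,\dot x)-1)\,|w\wedge\dot x|^2,\qquad W=(w,\beta).
\end{equation}
We write $(b\otimes\xi)V=\ip\xi Vb$, and $\Top H$ for the largest eigenvalue of $H$.

\subsection{The geodesic equations}
Let $\fg$ be the space of smooth sections $U=(u,\alpha)$ of $E$ such that $\Div u=2\alpha$ and $u$ is tangent to $\partial M$. Set
\[
A_U(v,\beta)=D_vU+\beta U,\qquad Gq=(\tfrac12\nabla q,q).
\]
The geodesic equations of \cite[section 3]{GNV} then read
\begin{equation}\label{eq:euler}
\partial_tU+A_UU+GP=0,\qquad U\in\fg,
\end{equation}
and the matrix in \eqref{eq:H} is $H=A_{GP}$. Note that $P=\ip{He}e\le k$.

A \emph{smooth solution} is a smooth pair $(U,P)$ solving \eqref{eq:euler}, whose velocity $u$ generates a flow $\varphi_t\in\Diff(M)$. With $\lambda=\sqrt{\mathrm{Jac}\,\varphi}$, its lifted particle paths $z_t=[\varphi_t(a),\lambda_t(a)]$ satisfy
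\begin{equation}\label{eq:newton}
D_t\dot z=-\tfrac12\nabla^{g_\cone}\Psi(t,z).
\end{equation}
Any $C^2$ solution of \eqref{eq:newton} in $\cone\setminus\{o\}$ is called a \emph{trajectory} of $P$. For a smooth solution on a smooth $M$, the normal component of \eqref{eq:euler} gives
\begin{equation}\label{eq:neumann}
\partial_\nu P=2\,\II(u,u)\quad\text{on }\partial M,
\end{equation}
where $\nu$ is the outer normal and $\II(v,v)=\ip{\nabla_v\nu}v$.

\subsection{Generalized flows}
Let $\Omega=C^0([0,T];\cone)$. For $z=[x,r]\in\Omega$ put $\cA(z)=\int_0^T|\dot z|^2\ed t$, with the value $+\infty$ if $z$ is not absolutely continuous. A \emph{generalized flow} is a probability measure $\bmu$ on $\Omega$ with $\cA(\bmu)=\int\cA\,\ed\bmu<\infty$ and
\begin{equation}\label{eq:marg}
\int_\Omega\int_0^Tf(t,x_t)r_t^2\,\ed t\,\ed\bmu=\int_0^T\!\!\int_Mf\,\ed\rho_0\,\ed t\qquad\text{for all continuous }f.
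\end{equation}
Two generalized flows have \emph{the same coupling} if they give the same integral to each continuous function of $(z_0,z_T)$ that is $2$-homogeneous in the radii. We call $\bmu$ a \emph{minimizer} if it has the least action among generalized flows with its coupling. This is \cite[problem 4.2]{GNV}. A smooth curve $\varphi$ defines the generalized flow $(\varphi,\lambda)_\#\rho_0$, whose action is that of problem \ref{prob}. Hence a smooth minimizer also solves problem \ref{prob}.

Let $\vartheta=(r_0^2+r_T^2)^{1/2}$. It belongs to $L^2(\bmu)$, by \eqref{eq:marg} and finiteness of the action. Let $\hat\bmu$ be the image of $\vartheta^2\bmu$ under $[x,r]\mapsto[x,r/\vartheta]$. Then $\bmu$ and $\bnu$ have the same coupling exactly when $(z_0,z_T)$ has the same law under $\hat\bmu$ and $\hat\bnu$. A minimizer $\bmu$ is \emph{unique up to rescaling} if every minimizer $\bnu$ with its coupling satisfies $\hat\bnu=\hat\bmu$ and gives no mass to nonconstant loops at $o$.

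\begin{definition}\label{def:reg}
A \emph{regular solution} is a generalized flow concentrated on the trajectories of a smooth function $P$ on $[0,T]\times M$.
\end{definition}

In particular, every smooth solution defines a regular solution.

\section{Minimality along particle paths}\label{sec:paths}

Given $P$, define
\[
\cB(z)=\cA(z)-\int_0^T\Psi(t,z_t)\,\ed t,\qquad \mathsf c(p,q)=\inf\{\cB(z):z_0=p,\ z_T=q\}.
\]
A path is \emph{minimizing} if $\cB(z)=\mathsf c(z_0,z_T)$. By \eqref{eq:marg}, any two generalized flows satisfy
\begin{equation}\label{eq:AB}
\cA(\bnu)-\cA(\bmu)=\cB(\bnu)-\cB(\bmu).
\end{equation}
The next lemma follows \cite{Br,GNV}, except that minimality needs no separate assumption at the apex.

\begin{lemma}\label{lem:suff}
A regular solution $\bmu$ concentrated on minimizing paths is a minimizer. It is unique up to rescaling if, moreover, $\bmu$-almost every path is the only minimizing path with its endpoints, and $\cB>0$ on nonconstant loops at $o$.
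\end{lemma}

\begin{proof}
For a path $y$ of finite action, let $y^\tau$ run through $y$ during $[\tau,T-\tau]$ and rest on the two remaining intervals. Then $\cB(y^\tau)\to\cB(y)$ as $\tau\to0$. Replacing the resting pieces by short geodesics shows that $\mathsf c$ is upper semicontinuous.

Suppose that a loop $y$ at $o$ has $\cB(y)<0$, and fix $\tau$ with $\cB(y^\tau)<0$. Multiply the radii by a large factor, and replace the resting pieces by radial segments to any given endpoints. This gives $\mathsf c\equiv-\infty$, contrary to the existence of minimizing paths. Hence $\mathsf c(o,o)=0$.

The function $\mathsf c$ is $2$-homogeneous and bounded above by $C\vartheta^2$. So, if $\bnu$ has the same coupling as $\bmu$,
\[
\cB(\bnu)\ge\int\mathsf c(z_0,z_T)\,\ed\bnu=\int\mathsf c(z_0,z_T)\,\ed\hat\bnu=\int\mathsf c(z_0,z_T)\,\ed\hat\bmu=\cB(\bmu),
\]
and \eqref{eq:AB} gives minimality. If equality holds, $\bnu$ is concentrated on minimizing paths. Under the additional assumptions its loops at $o$ are then constant. Moreover, for almost every pair of endpoints, the conditional measures of $\hat\bnu$ and $\hat\bmu$ are the same Dirac mass.
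\end{proof}

\begin{proposition}\label{prop:nec}
Let $L$ be either $M$ or a closed manifold, with a smooth positive probability measure $\ed a$. Let the regular solution $\bmu$ be the image of $\ed a$ under a smooth family of trajectories $z^a=[x^a,r^a]$, $a\in L$. Assume that for each $t$ the map $a\mapsto x^a_t$ is a submersion from $\operatorname{int}L$ to $\operatorname{int}M$. If $\bmu$ is a minimizer, then $z^a$ is minimizing for every $a\in\operatorname{int}L$.
\end{proposition}

\begin{proof}
Suppose that $y$ has the endpoints of $z^{a_0}$ and $\cB(y)<\cB(z^{a_0})$. Geodesic interpolation on a fine time grid does not increase $\cA$ and changes the potential term arbitrarily little. The cone is the metric completion of $\operatorname{int}M\times(0,\infty)$, so the nodes and segments can then be moved into this open manifold at arbitrarily small cost. We may therefore assume that $y$ is a smooth path in it, equal to $z^{a_0}$ near $t=0$ and $t=T$.

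Extend $y$ to a smooth family $y^a$, for $a$ near $a_0$, with $y^a=z^a$ near both ends. Take vector fields $X_1,\dots,X_m$ spanning $TN$. For small $v\in\R^m$, define $y^{a,v}$ by moving the base point $x$ of $y^a_t$ to $\exp_x\big(t(T-t)\sum v_iX_i\big)$. For every $t$, the base point of $y^{a,v}_t$ is a submersive function of $(a,v)$ at $(a_0,0)$: through $v$ if $0<t<T$, and through $a$ at the two ends. By compactness, there is a neighborhood of $(a_0,0)$ on which this holds for all $t$, and on which $\cB(y^{a,v})<\cB(z^a)$.

Choose a nonzero smooth product $\chi(a)\psi(v)$ supported in that neighborhood, with $0\le\chi\le1$, $\psi\ge0$ and $\int\psi=1$. Let $\bnu_+$ and $\bnu_-$ be the images of $\chi\psi\,\ed a\,\ed v$ under $y^{a,v}$ and $z^a$ respectively. For small $\epsilon>0$,
\[
\bmu_\epsilon=\bmu+\epsilon(\bnu_+-\bnu_-)
\]
is a probability measure with the endpoint law of $\bmu$. It satisfies \eqref{eq:marg} with $(1+\epsilon\varrho)\rho_0$ in place of $\rho_0$. The function $\varrho(t,x)$ is smooth by the submersion property, and it vanishes at $t=0,T$.

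As in \cite[section 5]{GNV}, we correct the density by changing the radii. Multiplying $r_t$ by $(1+\epsilon\varrho(t,x_t))^{-1/2}$ turns $\bmu_\epsilon$ into a generalized flow $\tilde\bmu_\epsilon$ with the coupling of $\bmu$. Trajectories are critical points of $\cB$, so this changes $\cB(z^a)$ by $O(\epsilon^2)$, uniformly in $a$. It changes $\cB(y^{a,v})$ by $O(\epsilon)$. Hence, for small $\epsilon$,
\[
\cB(\tilde\bmu_\epsilon)-\cB(\bmu)=\epsilon\big(\cB(\bnu_+)-\cB(\bnu_-)\big)+O(\epsilon^2)<0.
\]
By \eqref{eq:AB}, $\bmu$ is not a minimizer.
\end{proof}

Taking $L=M$ and using lemma \ref{lem:suff}, we obtain the following characterization.

\begin{theorem}\label{th:paths}
A smooth solution is a minimizer if and only if the path $[\varphi(a),\lambda(a)]$ is minimizing for every $a\in\operatorname{int}M$.
\end{theorem}

\section{The minimality criterion}\label{sec:crit}

\subsection{Arbitrary domains}
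By Nash's theorem \cite[theorem 2]{Na}, $N$ embeds smoothly and isometrically in an arbitrarily small ball of a Euclidean space of fixed dimension. Such a ball embeds isometrically in a flat Clifford torus of a unit sphere. We fix a resulting isometric embedding $\iota:N\to S^{m-1}\subset\R^m$. The map $j([x,r])=r\iota(x)$ is injective and $1$-Lipschitz on $\cone$, and it preserves the speed of paths.

\begin{lemma}\label{lem:rough}
There is a constant $C_M\ge1$ with the following property. Let $z=[x,r]$ be a trajectory, let $y$ be a path of finite action with the same endpoints, and put $w=j(y)-j(z)$. Then
\begin{equation}\label{eq:rough}
\cB(y)-\cB(z)\ge\int_0^T|\dot w|^2-C_M\big(\|P_t\|_{C^2}+|\dot x_t|^2\big)|w|^2\,\ed t.
\end{equation}
\end{lemma}

\begin{proof}
Extend $P_t$ to the sphere by a linear operator bounded in $W^{2,\infty}$. Let $\bar\Psi$ be its $2$-homogeneous extension to $\R^m$. Its gradient has Lipschitz constant at most $C\|P_t\|_{C^2}$. Put $\zeta=j(z)$. By \eqref{eq:newton}, the vector $\mathsf n=\ddot\zeta+\frac12\nabla\bar\Psi(\zeta)$ is orthogonal to $\iota(x)$ and to $\ed\iota(T_xN)$. Taking normal components of its two terms gives
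\[
|\mathsf n|\le Cr\big(|\dot x|^2+\|P_t\|_{C^2}\big).
\]
Write $y=[x',r']$. Since $\iota(N)$ is a compact embedded submanifold,
\[
|\ip{\mathsf n}w|=r'|\ip{\mathsf n}{\iota(x')-\iota(x)}|\le Cr'|\mathsf n|\,|\iota(x')-\iota(x)|^2\le C\frac{|\mathsf n|}r|w|^2.
\]
The last step uses $|w|^2=(r-r')^2+rr'|\iota(x')-\iota(x)|^2$. Finally, integration by parts gives
\[
\cB(y)-\cB(z)=\int_0^T|\dot w|^2-2\ip{\mathsf n}w-\big[\bar\Psi(\zeta+w)-\bar\Psi(\zeta)-\ip{\nabla\bar\Psi(\zeta)}w\big]\,\ed t,
\]
and the bracket is at most $C\|P_t\|_{C^2}|w|^2$.
\end{proof}

\begin{theorem}\label{th:short}
On any $M$, a smooth solution with
\[
C_MT^2\max_{t\in[0,T]}\big(\|P_t\|_{C^2}+\|u_t\|_{C^0}^2\big)<\pi^2
\]
is a minimizer, unique up to rescaling. In particular, this holds for every smooth solution on a sufficiently short time interval.
\end{theorem}

\begin{proof}
By \eqref{eq:rough} and Poincar\'e's inequality, each particle path is the only minimizing path with its endpoints. On a nonconstant loop at $o$ we have $\cB\ge\int\dot r^2-\|P\|_{C^0}r^2\,\ed t>0$. Lemma \ref{lem:suff} applies.
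\end{proof}

\subsection{The sharp constant}
We now consider two situations:
\begin{enumerate}
\item[(a)] shortest paths in $M$ are geodesics of $N$, and the solution is regular;
\item[(b)] $d=2$, and both $M$ and the solution are smooth.
\end{enumerate}
Case (a) includes convex domains and closed manifolds.

\begin{lemma}\label{lem:convex}
In cases \textup{(a)} and \textup{(b)}, every constant speed shortest path $p_s$, $s\in[0,1]$, in $\cone$ satisfies
\[
\Psi(t,p_s)\ge(1-s)\Psi(t,p_0)+s\Psi(t,p_1)-s(1-s)\,k(t)\,d_\cone(p_0,p_1)^2.
\]
\end{lemma}

\begin{proof}
Along $p_s$, the function $r^2$ is a quadratic polynomial with leading coefficient $d_\cone(p_0,p_1)^2$. So it suffices to show that $F=kr^2-\Psi$ is convex along $p_s$.

If $p_s$ passes through $o$ at $s=s_0$, then on either side of $s_0$ the function $F$ is a nonnegative multiple of $(s-s_0)^2$, because $P\le k$. Hence it is convex. The same inequality handles a single radial segment. Otherwise $p_s=[c(\theta(s)),r(s)]$ and
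\begin{equation}\label{eq:F}
\frac{\ed^2}{\ed s^2}F(p_s)=2\ip{(k-H)p'}{p'}-r^2\theta'^2\ip{\nabla P}{\nabla_{c'}c'}.
\end{equation}
The first term is nonnegative, and in case (a) the second vanishes.

In case (b) we use the regularity of geodesics with an obstacle \cite{MS,ABB}. The curve $c$ is of class $W^{2,\infty}$. Its acceleration is zero in the interior, and equals $-\II(c',c')\nu$ almost everywhere on the contact set. There, by \eqref{eq:neumann}, the last term of \eqref{eq:F}, with its sign, equals
\[
2r^2\theta'^2\,\II(c',c')\,\II(u,u).
\]
This is nonnegative, since $u$ and $c'$ are both tangent to the boundary curve.
\end{proof}

\begin{lemma}\label{lem:sharp}
Assume \textup{(a)} or \textup{(b)}, and let $M$ be \textup{CAT(1)}. Let $z$ be a trajectory, let $y$ be a path of finite action with the same endpoints, and put $\delta_t=d_\cone(z_t,y_t)$. Then
\begin{equation}\label{eq:sharp}
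\cB(y)-\cB(z)\ge\int_0^T\dot\delta^2-k\,\delta^2\,\ed t.
\end{equation}
\end{lemma}

\begin{proof}
The cone is CAT(0). Let $s\mapsto y^s_t$ be the geodesic from $z_t$ to $y_t$. By \eqref{eq:quad},
\[
d_\cone(y^s_t,y^s_{t'})^2\le(1-s)d_\cone(z_t,z_{t'})^2+s\,d_\cone(y_t,y_{t'})^2-s(1-s)(\delta_t-\delta_{t'})^2.
\]
So $y^s$ is absolutely continuous, and $|\dot y^s|^2\le(1-s)|\dot z|^2+s|\dot y|^2-s(1-s)\dot\delta^2$ almost everywhere. Together with lemma \ref{lem:convex}, this gives
\[
\cB(y^s)-\cB(z)\le s\big(\cB(y)-\cB(z)\big)-s(1-s)\int_0^T\dot\delta^2-k\delta^2\,\ed t.
\]
On the other hand, $|j(y^s_t)-j(z_t)|\le s\delta_t$. By lemma \ref{lem:rough}, the left side is therefore at least $-Cs^2$. Divide by $s$ and let $s\to0$.
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be \textup{CAT(1)}, and assume \textup{(a)} or \textup{(b)}. If \eqref{eq:crit} holds, or more generally if
\begin{equation}\label{eq:spectral}
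\int_0^Tk\,\phi^2\,\ed t\le\int_0^T\dot\phi^2\,\ed t\qquad\text{for all }\phi\in H^1_0(0,T),
\end{equation}
then the solution is a minimizer. If \eqref{eq:spectral} is strict for all $\phi\ne0$, it is unique up to rescaling.
\end{theorem}

\begin{proof}
Poincar\'e's inequality shows that \eqref{eq:crit} implies \eqref{eq:spectral}. Since $\delta\in H^1_0(0,T)$ in \eqref{eq:sharp}, every trajectory is minimizing. In the strict case it is the only minimizing path with its endpoints, and a nonconstant loop at $o$ has $\cB\ge\int\dot r^2-kr^2\,\ed t>0$. We conclude by lemma \ref{lem:suff}.
\end{proof}

\begin{remark}
The theorem applies to convex domains in $\R^d$, whatever their size. It applies to smooth simply connected planar domains, which are CAT(0) \cite{Bi}, and to spheres and products of circles with radii at least $1$. Since $\phi^2\le\frac T4\int\dot\phi^2$, condition \eqref{eq:spectral} also follows from $T\int_0^Tk^+\ed t\le4$.
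\end{remark}

\section{Oscillating solutions}\label{sec:waves}

In this section $M$ is smooth. We begin with two direct computations.

First, consider a smooth solution and put $\ell=\lambda\circ\varphi^{-1}$, so that $(\partial_t+u\cdot\nabla)\ell=\alpha\ell$. If $S$ is constant along particle paths, differentiating $\partial_tS+u\cdot\nabla S=0$ shows that
\begin{equation}\label{eq:phase}
\xi=\ell^{-1}(\nabla S,0)\quad\text{satisfies}\quad D_t\xi=-A_U^{\mathsf T}\xi
\end{equation}
along each of them. Every solution of this equation along one path, with $\xi(0)\perp e$, arises in this way. In particular it stays orthogonal to $e$.

Second, let $B=(v,\beta)$ be compactly supported in $\operatorname{int}M\cap\{\nabla S\ne0\}$, with $v\perp\nabla S$. Put $\gamma=(2\beta-\Div v)/|\nabla S|^2$ and $B_1=(\gamma\nabla S,\frac12\Div(\gamma\nabla S))$. Then, for every smooth $f$ and every $\epsilon>0$,
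\begin{equation}\label{eq:corrector}
f'(S/\epsilon)\,B+\epsilon f(S/\epsilon)\,B_1\in\fg.
\end{equation}

\subsection{The second variation}
For a smooth field $W$ along a particle path, vanishing at $t=0,T$, set
\[
\cI(W)=\int_0^T|D_tW|^2-\ip{(R+H)W}W\,\ed t.
\]
A variation $z^s$ with fixed endpoints and variation field $W$ satisfies $\cB(z^s)=\cB(z)+s^2\cI(W)+o(s^2)$. If $W=\sin(\pi t/T)\,m$ with $|m|=1$, then
\begin{equation}\label{eq:index}
\cI(W)=\int_0^T\sin^2\Big(\frac{\pi t}T\Big)\Big[\frac{\pi^2}{T^2}+|D_tm|^2-\ip{(R+H)m}m\Big]\ed t.
\end{equation}

\begin{lemma}\label{lem:index}
Suppose that $\cI(W)<0$ along an interior particle path of a smooth solution. Then the solution is not a minimizer.

Suppose in addition that $W\perp\eta$ at all times, for a nonzero solution of $D_t\eta=-A_U^{\mathsf T}\eta$ with $\eta(0)\perp e$. Then some smooth variation in $\Diff(M)$ with fixed endpoints has negative second variation.
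\end{lemma}

\begin{proof}
The first claim follows from theorem \ref{th:paths}. For the second, represent $\eta$ by a phase $S$ as in \eqref{eq:phase}. Extend $W$ to a thin tube of particle paths, keeping it orthogonal to $\nabla S$ and zero at $t=0,T$. If the tube is thin enough, the index $\cI_a(W)$ along the path starting at $a$ is negative throughout it. Let $\chi\not\equiv0$ be a cutoff supported in the tube and constant along paths.

Let $V=(v,\beta)$ be the section \eqref{eq:corrector} with $B=\chi W/\ell$ and $f=\sin$. Compose $\varphi_t$ with the time-$s$ flow of $v_t$. This fixes the endpoints, and the lifted paths have variation field
\[
\lambda V=\chi\cos(S/\epsilon)\,W+\epsilon\sin(S/\epsilon)\,\lambda B_1.
\]
By \eqref{eq:AB}, the action changes by $s^2\int\cI_a(\lambda V)\,\ed\rho_0(a)+o(s^2)$. Since $\chi$ and $S$ are constant along paths, the integral tends to $\frac12\int\chi^2\cI_a(W)\,\ed\rho_0<0$ as $\epsilon\to0$.
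\end{proof}

\subsection{Adding a wave}
Fix a smooth solution on an interval $[0,\tau]$, and an interior particle path $x_t$ that stays in a coordinate ball. Over this ball we trivialize $E$ by an orthonormal frame $e_1,\dots,e_d,e$.

\begin{definition}
Let $A(t)$ and $H(t)$ be smooth families of endomorphisms of $E_{x_t}$, and let $\bar k(t)$ be continuous. The triple $(A,H,\bar k)$ is \emph{attainable} if there are smooth solutions $(U^j,P^j)$ on $[0,\tau]$, with particle paths $x^j\to x$ in $C^1$, such that, uniformly in $t$,
\[
A_{U^j}(t,x^j_t)\to A(t),\qquad H^j(t,x^j_t)\to H(t),\qquad k^j(t)\le\bar k(t)+o(1).
\]
Here $H^j$ and $k^j$ are computed from $P^j$.
\end{definition}

The fixed solution itself gives an attainable triple. The following proposition, proved in appendix \ref{app}, produces others.

\begin{proposition}\label{prop:wave}
Let $(A,H,\bar k)$ be attainable, and let $\xi,b$ solve
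\begin{equation}\label{eq:ode}
D_t\xi=-A^{\mathsf T}\xi,\qquad D_tb=-Ab-\sigma\frac{\xi}{|\xi|^2},\qquad\sigma=-2\ip\xi{Ab},
\end{equation}
where $\xi(0)\ne0$ is orthogonal to $e$ and to $b(0)$. Put $n=\xi/|\xi|$. Then the triple
\[
\Big(A+b\otimes\xi,\ \ H+\sigma\,n\otimes n,\ \ \max\big\{\bar k,\Top(H+\sigma\,n\otimes n)\big\}\Big)
\]
is attainable.
\end{proposition}

System \eqref{eq:ode} preserves $\ip\xi b=0$ and is linear in $b$. We denote by $(A_\Lambda,H_\Lambda,\bar k_\Lambda)$ the triple obtained from $\xi$ and $\Lambda b$.

\begin{remark}\label{rem:limit}
Suppose that, on an interval $[0,T]\subset[0,\tau]$, an attainable triple has $T^2\max\bar k<\Gamma$ and $\cI(W)<0$. Then the approximating solutions satisfy both inequalities for large $j$. The condition $W\perp\eta$ of lemma \ref{lem:index} can be passed on as well. Indeed, the solutions $\eta^j$ with the same initial value converge to $\eta$ in $C^1$, so the projections of $W$ on $(\eta^j)^\perp$ converge to $W$ in $C^1$. It is therefore enough to check these conditions on an attainable triple.
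\end{remark}

\section{Optimality of the criterion}\label{sec:sharp}

In the next two proofs we start from a smooth solution with $U(0,x_0)=e_1$ at an interior point $x_0$. It exists by lemma \ref{lem:cauchy}: take $u_0$ compactly supported in the interior, with $u_0(x_0)=e_1$ and $\Div u_0(x_0)=0$. Thus $A(0)e=e_1$.

\subsection{The constant}

\begin{theorem}\label{th:constant}
Let $M$ be smooth and let $\Gamma>\pi^2$. There is a smooth solution on some interval $[0,T]$ that satisfies $T^2\max k<\Gamma$ and is not a minimizer. If $d\ge2$, it can be chosen so that it is not even a local minimizer of problem \ref{prob}.
\end{theorem}

\begin{proof}
Take $\xi(0)=-e_1$ and $b(0)=e$, so that $\sigma(0)=2$. Fix $\Gamma'\in(\pi^2,\Gamma)$, and for large $\Lambda$ define $T$ by $2\Lambda T^2=\Gamma'$. On $[0,T]$ we have $\bar k_\Lambda=2\Lambda+O(\Lambda^{1/2})$, and hence $T^2\max\bar k_\Lambda<\Gamma$.

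Let $m$ be a unit field on $[0,T]$ with
\begin{equation}\label{eq:m}
m=n+O(\Lambda^{-1/2}),\qquad D_tm=O(1).
\end{equation}
For $H_\Lambda$, the bracket in \eqref{eq:index} equals $2\Lambda(\pi^2/\Gamma'-1)+O(\Lambda^{1/2})$, which is negative. Taking $m=n$ proves the first claim, by remark \ref{rem:limit} and lemma \ref{lem:index}.

Now let $d\ge2$, and let $\eta^0$ solve $D_t\eta^0=-A^{\mathsf T}\eta^0$ with $\eta^0(0)=e_2$. Since $b\perp\xi$, the field
\[
\eta=\eta^0-\Lambda\Big(\int_0^t\ip b{\eta^0}\,\ed t'\Big)\xi
\]
solves $D_t\eta=-A_\Lambda^{\mathsf T}\eta$. The function $\ip b{\eta^0}$ vanishes at $t=0$. So does its derivative $-2\ip{Ab}{\eta^0}-\sigma\ip\xi{\eta^0}/|\xi|^2$. It is therefore $O(t^2)$, and on $[0,T]$ we obtain
\[
\eta=e_2+O(\Lambda^{-1/2}),\qquad D_t\eta=O(1),\qquad\ip n\eta=O(\Lambda^{-1/2}).
\]
The normalized projection $m$ of $n$ on $\eta^\perp$ then satisfies \eqref{eq:m}, and the second part of lemma \ref{lem:index} applies.
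\end{proof}

\subsection{The curvature}
The curvature enters \eqref{eq:index} only at order one, while the Hessian above is of order $\Lambda$. To detect it, we need a wave for which $\sigma$ is constant to second order and $n$ turns slowly.

\begin{theorem}\label{th:curv}
Let $M$ be smooth, with some sectional curvature greater than $1$. Then there is a smooth solution with $T^2\max k<\pi^2$ that is not a minimizer.
\end{theorem}

\begin{proof}
Choose the interior point $x_0$ and the frame so that $K=\sec(e_1,e_2)>1$ at $x_0$. Fix a small $\delta>0$ and put
\[
n_0=\sqrt{1-\delta^2}\,e_2-\delta e_1,\qquad\kappa=(K-1)(1-\delta^2)-\delta^2>0.
\]
The last wave will have $\xi(0)=n_0$ and $b(0)=e$, hence $\sigma(0)=2\delta$. We first modify the triple by finitely many other waves, so that the last one satisfies
\begin{equation}\label{eq:goal}
|D_tn(0)|=\delta,\qquad\dot\sigma(0)=\ddot\sigma(0)=0.
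\end{equation}

In this proof, dots denote covariant derivatives along $x_t$. The field $Z=\lambda_t(x_0)e$ satisfies $AZ=\dot Z$. Adding a wave preserves this identity, because $\xi\perp e$. Hence every triple below satisfies, at $t=0$,
\begin{equation}\label{eq:Z}
Ae=e_1,\qquad\dot Ae=\ddot Z-Ae_1,\qquad\ddot Ae=\dddot Z-2\dot Ae_1-A\ddot Z,
\end{equation}
with the same $Z$.

\emph{Step 1: the conditions on $\dot n$ and $\dot\sigma$.} The matrices $b\otimes\xi$ with $b,\xi\in T_{x_0}M$ orthogonal span the trace-free endomorphisms of $T_{x_0}M$. By proposition \ref{prop:wave}, we can add any such endomorphism $X$ to $A(0)$. As $d\ge2$, the vector $X^{\mathsf T}n_0\in T_{x_0}M$ is arbitrary. The $e$-component of $A(0)^{\mathsf T}n_0$ is $\ip{n_0}{e_1}=-\delta$. So, for any $a\in\R$, we can arrange that
\[
A(0)^{\mathsf T}n_0=an_0-\delta e.
\]
The last wave then has, at $t=0$,
\[
\dot\xi=-an_0+\delta e,\qquad\dot n=\delta e,\qquad\dot b=-e_1-2\delta n_0.
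\]
By \eqref{eq:Z},
\begin{align*}
-\tfrac12\dot\sigma(0)&=\ip{\dot\xi}{e_1}+\ip{n_0}{\ddot Z-Ae_1}+\ip{A^{\mathsf T}n_0}{\dot b}\\
&=a\delta+\big(\ip{n_0}{\ddot Z}+a\delta\big)-a\delta=a\delta+\ip{n_0}{\ddot Z}.
\end{align*}
We choose $a$ so that this vanishes.

\emph{Step 2: the condition on $\ddot\sigma$.} If $\ddot\sigma(0)\ne0$, add three more waves. Each has initial amplitude $e$, and their initial covectors are
\[
\xi_1=c(e_1+e_2),\qquad\xi_2=-ce_1,\qquad\xi_3=-ce_2,\qquad c\ne0.
\]
None of them changes $A(0)e$ or the restriction of $A(0)^{\mathsf T}$ to $e^\perp$. Since $\sum\xi_i=0$, together they leave $A(0)$ unchanged, so the conclusions of step 1 persist. By \eqref{eq:ode}, they change $\dot A(0)$ by
\[
\Sigma=\sum_i\Big[\Big(-e_1+2\ip{\xi_i}{e_1}\frac{\xi_i}{|\xi_i|^2}\Big)\otimes\xi_i-e\otimes A^{\mathsf T}\xi_i\Big]
=c\big[(e_1+e_2)^{\otimes2}-2e_1^{\otimes2}\big].
\]
This matrix is symmetric and $\Sigma e=0$. For the last wave at $t=0$, the vectors $\dot\xi$, $\dot b$ and $\ddot b$ are therefore unchanged. The vector $\ddot\xi$ changes by $-\Sigma n_0$, and $\ddot Ae$ changes by $-2\Sigma e_1$ by \eqref{eq:Z}. Hence the second derivative of $\ip\xi{Ab}$ changes by
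\[
-\ip{\Sigma n_0}{e_1}-2\ip{n_0}{\Sigma e_1}+2\ip{n_0}{\Sigma\dot b}
=-5\ip{\Sigma e_1}{n_0}-4\delta\ip{\Sigma n_0}{n_0}=-c\,(5+O(\delta)).
\]
The factor $5+O(\delta)$ depends only on $\delta$, and is nonzero for small $\delta$. A suitable $c$ gives \eqref{eq:goal}.

\emph{Step 3: the last wave.} Keep the triple $(A,H,\bar k)$ just obtained fixed, and add the last wave with amplitude $\Lambda b$. Define $T$ by
\[
\pi^2/T^2=h_\Lambda+\kappa/2,\qquad h_\Lambda=2\delta\Lambda+\ip{H(0)n_0}{n_0}.
\]
Then $T=O(\Lambda^{-1/2})$ as $\Lambda\to\infty$. By \eqref{eq:goal}, $\Lambda\sigma=2\delta\Lambda+O(\Lambda^{-1/2})$ on $[0,T]$. For a bounded symmetric $H$ and large $\theta>0$, we have
\[
\Top(H+\theta\,n\otimes n)=\theta+\ip{Hn}n+O(1/\theta).
\]
So both $\bar k_\Lambda$ and $\ip{H_\Lambda n}n$ equal $h_\Lambda+o(1)$, uniformly on $[0,T]$. In particular $T^2\max\bar k_\Lambda<\pi^2$ for large $\Lambda$. By \eqref{eq:R} and \eqref{eq:goal}, the bracket in \eqref{eq:index} with $m=n$ equals
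\[
\kappa/2+\delta^2-(K-1)(1-\delta^2)+o(1)=-\kappa/2+o(1).
\]
Remark \ref{rem:limit} and lemma \ref{lem:index} complete the proof.
\end{proof}

\subsection{The injectivity radius}
When the injectivity radius is less than $\pi$, no smallness of the pressure forces a regular solution to minimize.

\begin{proposition}\label{prop:inj}
Let $M$ be closed, with injectivity radius less than $\pi$, and let $0<\omega<\pi/T$. There is a regular solution with constant pressure $P=k=\omega^2$ that is not a minimizer.
\end{proposition}

\begin{proof}
For $\epsilon>0$ write $\epsilon\cos\omega t+i\sin\omega t=\varrho(t)e^{i\theta(t)}$, with $\varrho>0$ and $\theta$ smooth. Let $L=SM\times\R/\frac{2\pi}\omega\mathbb Z$, where $SM$ is the unit tangent bundle. Equip $L$ with the normalized product of the Liouville and Lebesgue measures. To $(v,\tau)\in L$ assign the path
\[
z_t=\Big[\exp\big((\theta(t+\tau)-\theta(\tau))\,v\big),\ \sqrt{2/(1+\epsilon^2)}\;\varrho(t+\tau)\Big].
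\]
It describes a harmonic oscillator in the flat, totally geodesic surface lying over a geodesic of $M$. So it is a trajectory of $P=\omega^2$.

For fixed $t$ and $\tau$, the base point has law $\rho_0$ by Liouville's theorem, and it is a submersive function of $v$. The mean of $r_t^2$ over $\tau$ is $1$. Thus \eqref{eq:marg} holds, and we are in the setting of proposition \ref{prop:nec}.

For $\tau=-T/2$, the base geodesic has length $2\arctan(\epsilon^{-1}\tan(\omega T/2))$. For small $\epsilon$ this exceeds the injectivity radius, so for some $v$ there is a shorter geodesic with the same endpoints. Run through it at proportional speed, keeping the same radii. The potential term is unchanged and $\cA$ decreases. By proposition \ref{prop:nec}, the solution is not a minimizer.
\end{proof}

\begin{theorem}\label{th:iff}
For a closed Riemannian manifold $M$, the following are equivalent:
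\begin{enumerate}
\item[(i)] $M$ is \textup{CAT(1)};
\item[(ii)] for every $T$, every regular solution satisfying \eqref{eq:spectral} is a minimizer;
\item[(iii)] for every $T$, every regular solution satisfying \eqref{eq:crit} is a minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{th:main} shows that (i) implies (ii), and (ii) implies (iii) by Poincar\'e's inequality. If (i) fails, then some sectional curvature exceeds $1$ or the injectivity radius is less than $\pi$. In either case (iii) fails, by theorem \ref{th:curv} or proposition \ref{prop:inj}.
\end{proof}

\begin{remark}\label{rem:tori}
On flat tori, smooth solutions already detect the injectivity radius. Given a closed geodesic of length $l<2\pi$, translation along it at speed $\pi/T$ is a solution with $P=k=\pi^2/T^2$. The same final map is reached by a translation of length $|\pi-l|<\pi$, which has smaller action.
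\end{remark}

\section{Outlook}

Two questions are not settled here.
\begin{itemize}
\item \emph{Short closed geodesics.} Suppose that a closed manifold has sectional curvature at most $1$ and injectivity radius less than $\pi$. We do not know whether some smooth solution must violate the criterion. Remark \ref{rem:tori} shows that it does for flat tori.
\item \emph{Nonconvex boundaries.} The boundary term in \eqref{eq:F} can be negative at saddle points of $\partial M$. For such domains, and for domains that are not CAT(1), theorems \ref{th:paths} and \ref{th:short} apply, but we have not determined the best constant.
\end{itemize}

\appendix
\section{Proof of proposition \ref{prop:wave}}\label{app}

Here $M$ is smooth. The space $\fg$ consists of the smooth sections that are $L^2$-orthogonal to every $Gq$. Let $Q$ be the orthogonal projection onto $\{Gq:q\in H^1(M)\}$. It is computed by solving a Neumann problem for $1-\frac14\Delta$, so it is bounded on $L^p$ for $1<p<\infty$ and on $H^s$ for integers $s\ge0$. For $U=(u,\alpha)$ and $V=(v,\beta)$ in $\fg$, the section
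\[
A_VU-A_UV=([u,v],\ u\cdot\nabla\beta-v\cdot\nabla\alpha)
\]
belongs to $\fg$. Hence
\begin{equation}\label{eq:sym}
QA_VU=QA_UV.
\end{equation}
The Cauchy problem can now be treated as for the Euler equations; compare \cite{KL}.

\begin{lemma}\label{lem:cauchy}
Every $U_0\in\fg$ is the initial value of a smooth solution, which continues as long as $\|U\|_{C^1}$ stays bounded. For integers $s\ge1$, both $\|GP\|_{H^s}$ and $\frac{\ed}{\ed t}\|U\|_{H^s}$ are at most $C_s\|U\|_{C^1}\|U\|_{H^s}$.
\end{lemma}

\begin{proof}
For $U\in\fg$, the equation $GP=-QA_UU$ amounts to \eqref{eq:neumann} and
\[
P-\tfrac14\Delta P=|u|^2+\alpha^2+u\cdot\nabla\alpha+\tfrac12\operatorname{tr}\big((\nabla u)^2\big)+\tfrac12\operatorname{Ric}(u,u).
\]
Elliptic regularity and the Moser product estimate give the bound on $GP$. The bound on $U$ is then the usual energy estimate for transport by a field tangent to the boundary.

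For existence, start from $U^0=U_0$, put $V^j=(1-Q)U^j$, and solve the linear transport equations
\[
\partial_tU^{j+1}+A_{U^{j+1}}V^j=QA_{V^j}V^j,\qquad U^{j+1}(0)=U_0.
\]
Fix an integer $s_0>d/2+1$. The same estimates bound the iterates in every $H^s$, on a time interval depending only on $\|U_0\|_{H^{s_0}}$. By \eqref{eq:sym},
\[
QA_VV-QA_{V'}V'=Q(A_V+A_{V'})(V-V'),
\]
so the iterates converge in $L^2$. Let $U$ be the limit, and put $V=(1-Q)U$ and $Y=QU$. Then $\partial_tY+QA_YV=0$ and $Y(0)=0$, so an $L^2$ estimate gives $Y=0$. Thus $U$ solves \eqref{eq:euler}. The continuation statement follows from the $H^{s_0}$ bound.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:wave}]
Solutions of \eqref{eq:ode} depend continuously on the coefficients. By a diagonal argument, it suffices to treat the triple of an actual solution $(U,P)$ along one of its particle paths $x_t$.

\emph{Step 1: an approximate solution.} Choose $S$ as in \eqref{eq:phase}, with $S(0,x_0)=0$ and $\nabla S(0,x_0)=\xi(0)$. Extend $b(0)$ to a section orthogonal to $\nabla S$ near $x_0$, and solve \eqref{eq:ode} along the neighboring particle paths. Let $0\le\chi\le1$ be constant along particle paths, equal to $1$ on $x_t$, and supported in a thin tube around it. For small $\theta>0$, take a smooth periodic function $f$ with
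\[
f''(0)=1,\qquad-\theta\le f''\le1.
\]
With $B=\chi b/\ell$, define
\[
\tilde U=U+\epsilon f'(S/\epsilon)B+\epsilon^2f(S/\epsilon)B_1,\qquad
\tilde P=P+2\epsilon^2\frac{\chi\sigma}{|\nabla S|^2}f(S/\epsilon).
\]
Then $\tilde U\in\fg$ by \eqref{eq:corrector}. All constants below may depend on $\chi$ and $f$, but not on $\epsilon$.

Write $V=\tilde U-U=(v,\beta)$. We have $V=O(\epsilon)$ and $\ip v{\nabla S}=O(\epsilon^2)$, so $A_VV=O(\epsilon^2)$. Since $S$ is transported by $u$, the residual $\mathcal R=\partial_t\tilde U+A_{\tilde U}\tilde U+G\tilde P$ equals
\[
\epsilon f'(S/\epsilon)\Big[(\partial_t+D_u)B+\alpha B+A_UB+\chi\sigma\frac{\nabla S}{|\nabla S|^2}\Big]+O(\epsilon^2).
\]
The bracket is $\chi\ell^{-1}(D_tb+A_Ub+\sigma\xi/|\xi|^2)$, which vanishes. So $\mathcal R=O(\epsilon^2)$ uniformly. Moreover,
\begin{equation}\label{eq:jets}
\begin{aligned}
A_{\tilde U}&=A_U+\chi f''(S/\epsilon)\,b\otimes\xi+O(\epsilon),\\
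A_{G\tilde P}&=H+\chi f''(S/\epsilon)\,\sigma\,n\otimes n+O(\epsilon),
\end{aligned}
\end{equation}
and $\|\tilde U\|_{H^s}+\|G\tilde P\|_{H^s}\le C_s\epsilon^{1-s}$ for $s\ge1$.

\emph{Step 2: the exact solution.} Let $(U^\epsilon,P^\epsilon)$ be a solution with initial value $\tilde U(0)$, given by lemma \ref{lem:cauchy}. Put $Y=U^\epsilon-\tilde U$ and $q=P^\epsilon-\tilde P$. We work on the largest initial subinterval of $[0,\tau]$ on which $\|Y\|_{C^1}\le1$. There $U^\epsilon$ is bounded in $C^1$ uniformly in $\epsilon$, so lemma \ref{lem:cauchy} gives
\begin{equation}\label{eq:high}
\|Y\|_{H^s}+\|Gq\|_{H^s}\le C_s\epsilon^{1-s}.
\end{equation}
The difference satisfies
\[
\partial_tY+D_{u^\epsilon}Y+\alpha^\epsilon Y+A_{\tilde U}Y+Gq=-\mathcal R.
\]
Applying $Q$ and using \eqref{eq:sym}, we find $Gq=-Q(A_{U^\epsilon}Y+A_{\tilde U}Y+\mathcal R)$. Take $p=2d$. Then $\|Gq\|_{L^p}\le C(\|Y\|_{L^p}+\epsilon^2)$. The $L^p$ transport estimate and Gronwall's inequality yield
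\begin{equation}\label{eq:low}
\|Y\|_{L^p}+\|Gq\|_{L^p}\le C\epsilon^2.
\end{equation}
For $i=0,1$, the Gagliardo--Nirenberg and Sobolev inequalities give
\[
\|X\|_{C^i}\le C\|X\|_{L^p}^{1-\gamma}\|X\|_{C^m}^{\gamma}\le C\|X\|_{L^p}^{1-\gamma}\|X\|_{H^{m+d}}^{\gamma},\qquad\gamma=\frac{2i+1}{2m+1}.
\]
For $X=Y$ and $X=Gq$, estimates \eqref{eq:high} and \eqref{eq:low} bound the right side by $C\epsilon^{2-\gamma(m+d+1)}$. The exponent tends to $\frac32-i$ as $m\to\infty$. Fixing a large $m$, we obtain
\begin{equation}\label{eq:close}
\|Y\|_{C^0}\le C\epsilon^{5/4},\qquad\|Y\|_{C^1}+\|Gq\|_{C^1}\le C\epsilon^{1/4}.
\end{equation}
For small $\epsilon$ this improves the bound $\|Y\|_{C^1}\le1$. Hence the solution exists, and \eqref{eq:close} holds, on all of $[0,\tau]$. In particular, \eqref{eq:jets} holds for $(U^\epsilon,P^\epsilon)$ with errors $o(1)$.

\emph{Step 3: the limit.} Let $x^\epsilon_t$ be the particle path of $u^\epsilon$ starting at $x_0$. It converges to $x_t$ in $C^1$, and
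\[
\frac{\ed}{\ed t}S(t,x^\epsilon_t)=\ip{u^\epsilon-u}{\nabla S}=O(\epsilon^{5/4}).
\]
So $S/\epsilon\to0$ and $\chi f''(S/\epsilon)\to1$ uniformly along it. By \eqref{eq:jets}, the two matrices along $x^\epsilon$ converge to $A+b\otimes\xi$ and $H+\sigma\,n\otimes n$.

It remains to bound the Hessian on all of $M$. We have $-\theta\le\chi f''\le1$, and $\Top$ is convex and Lipschitz. Therefore
\[
k^\epsilon(t)\le\max\Big\{k(t),\ \sup_{\operatorname{supp}\chi_t}\Top(H+\sigma\,n\otimes n)\Big\}+\theta\sup|\sigma|+o(1).
\]
We let $\theta$ and the width of the tube tend to zero, choosing $\epsilon$ small enough at each stage. This gives the required sequence of solutions.
\end{proof}

\end{document}
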